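# Approximate cloaking for the heat equation by the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** H.-M. Nguyen and T. Nguyen proved that the regularized transformation cloak for the heat equation has visibility $O(\varepsilon)$ in three dimensions and $O(|\ln\varepsilon|^{-1})$ in two, uniformly in time. We give a short, self-contained proof in the time domain. The maximum principle bounds the temperature of the cloaked object, and comparison with one radial harmonic function then gives the rate. The proof works in every dimension $d\ge2$, with a constant that does not depend on the object, not even through its ellipticity or density bounds.

## 1. Introduction

### Setting

Let $d\ge2$, and let $B_r\subset\mathbb R^d$ be the open ball of radius $r$ centred at the origin. Let $\Omega$ be an open set with $\overline{B_2}\subset\Omega\subset B_R$. All functions are real-valued.

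A *medium* is a measurable pair $(A,\rho)$, where $A$ is a bounded, symmetric, uniformly elliptic matrix function and $\rho$ is bounded above and below by positive constants. Given $u_0\in L^2(\Omega)$ and $f\in L^1((0,\infty);L^2(\Omega))$, the *temperature* in this medium is the usual weak solution of the Dirichlet problem. That is, it is the function
$$v\in C([0,\infty);L^2(\Omega))\cap L^2((0,\infty);H^1_0(\Omega))$$
with $v(0)=u_0$ and
$$
\frac{d}{dt}\int_\Omega\rho v\varphi+\int_\Omega A\nabla v\cdot\nabla\varphi=\int_\Omega f\varphi
\qquad\text{for all }\varphi\in H^1_0(\Omega),\tag{1}
$$
in the sense of distributions on $(0,\infty)$.

For $0<\varepsilon<1/2$, the map of Kohn, Shen, Vogelius and Weinstein [4] is
$$
F(x)=\begin{cases}
x/\varepsilon,&|x|<\varepsilon,\\[3pt]
\dfrac{2-2\varepsilon+|x|}{2-\varepsilon}\,\dfrac{x}{|x|},&\varepsilon\le|x|<2,\\[7pt]
x,&|x|\ge2.
\end{cases}
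$$
It is a bi-Lipschitz bijection of $\Omega$ that takes $B_\varepsilon$ onto $B_1$. Write
$$
F_*A=\frac{DF\,A\,DF^{T}}{|\det DF|}\circ F^{-1},\qquad
F_*\rho=\frac{\rho}{|\det DF|}\circ F^{-1}.
$$
The object to be hidden is an arbitrary medium $(a_O,\rho_O)$ in $B_1$. The cloaked medium is
$$
(A_c,\rho_c)=\begin{cases}
(a_O,\rho_O)&\text{in }B_1,\\
(F_*I,F_*1)&\text{in }B_2\setminus B_1,\\
(I,1)&\text{in }\Omega\setminus B_2.
\end{cases}
$$
Let $u_c$ and $u$ be the temperatures in $(A_c,\rho_c)$ and $(I,1)$ respectively, with the same data $u_0,f$. Put
$$
e(\varepsilon,2)=|\ln\varepsilon|^{-1},\qquad e(\varepsilon,d)=\varepsilon^{d-2}\quad(d\ge3).
$$

**Theorem.** *Suppose that $u_0$ and $f$ vanish for $x\in B_2$. Then, for all $0<\varepsilon<1/2$ and all $t>0$,*
$$
\|u_c(t)-u(t)\|_{H^1(\Omega\setminus\overline{B_2})}
\le C\,e(\varepsilon,d)\Big(\|u_0\|_{L^2(\Omega)}+\|f\|_{L^1((0,\infty);L^2(\Omega))}\Big),
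$$
*where $C$ depends only on $d$ and $R$. The same bound holds in $L^\infty(\Omega\setminus B_2)$.*

For $d=2,3$, the $H^1$ estimate is the main theorem of Nguyen and Nguyen [5, Theorem 1.1].

**The hypothesis on $u_0$.** The statement in the arXiv version of [5] lists the support condition for $f$ but omits it for $u_0$. The proof there uses both, since it applies Proposition 2.1 of that paper, which requires a source supported outside $B_2$, to $-(\hat f+u_0)$. Section 4 shows that the statement is false if the condition on $u_0$ is dropped.

### Previous work

Kohn, Shen, Vogelius and Weinstein [4] obtained visibility $O(\varepsilon^d)$ for the stationary problem. Craster, Guenneau, Hutridurga and Pavliotis [1] obtained that rate for the heat equation after an $\varepsilon$-dependent waiting time. They use Neumann conditions and time-independent sources, and they assume that both $u_0$ and $f$ are supported outside $B_2$.

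The estimate for all times and for time-dependent sources is due to [5], and I know of no other proof of it. That proof takes the Fourier transform in time and rescales to an exterior problem for $\Delta v+i\omega\varepsilon^2v=0$. It estimates this problem by Hardy inequalities and, in the plane, a compactness argument. It then uses a boundary integral representation and Hankel function asymptotics in several frequency ranges, returns to the bounded domain, and integrates over $\omega$.

### What is new

The main contribution is the proof, which needs none of that frequency analysis. After the change of variables, the two media differ only in $B_\varepsilon$. The key observation is that this ball is separated from the data by a *fixed* annulus in which both temperatures solve the ordinary heat equation. They are therefore bounded on $\partial B_1$, and the maximum principle carries the bound inside, whatever the object is. Their difference is then dominated by a multiple of $(\varepsilon/|x|)^{d-2}$, or of its logarithmic analogue when $d=2$.

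The argument also gives three improvements at no extra cost.

- The constant is uniform over all objects. The argument in [5] uses lower bounds for $a_O$ and $\rho_O$ to control the trace on $\partial B_\varepsilon$.
- All dimensions $d\ge2$ are covered, with no regularity assumption on $\partial\Omega$.
- The estimate also holds in $L^\infty$.

The tools are classical: the interior estimate for the heat equation, Stampacchia's truncation proof of the maximum principle, and Caccioppoli's identity. The reduction to a small inclusion is the standard one used in [1, 4, 5]. Measuring the influence of a small set by its capacity or equilibrium potential is also a classical idea; see, for example, [3, 6].

## 2. Two classical facts

We include the proofs to keep the paper self-contained. The first fact is the interior estimate for the ordinary heat equation (compare [2, §2.3.3]). Let $S=\{1/2<|x|<2\}$.

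**Lemma 1.** *Let $v\in L^\infty(\mathbb R;L^2(S))$ satisfy $v_t=\Delta v$ in distributions on $\mathbb R\times S$. Then $v$ is smooth near $\mathbb R\times\partial B_1$, and*
$$|v|+|v_t|\le c_d\,\|v\|_{L^\infty(\mathbb R;L^2(S))}\qquad\text{on }\mathbb R\times\partial B_1 .$$

*Proof.* Fix $\zeta\in C_c^\infty(\mathbb R\times S)$ equal to $1$ near $\{0\}\times\partial B_1$. Let $\Phi$ be the heat kernel of $\mathbb R^d$, extended by zero to $t\le0$. Then
$$
\zeta v=\Phi*(\partial_t-\Delta)(\zeta v)
=\Phi*\big((\zeta_t+\Delta\zeta)v\big)-2\sum_j\partial_j\Phi*(v\,\partial_j\zeta).
$$
The derivatives of $\zeta$ vanish near $\{0\}\times\partial B_1$, and $\Phi$ is smooth away from the space-time origin. So near that set $v$ is smooth, and $|v|+|v_t|\le C\|v\|_{L^1(\operatorname{supp}\zeta)}$. Now translate in time. ∎

The second fact is the weak maximum principle. Write $z^+=\max(z,0)$.

**Lemma 2.** *Let $(A,\rho)$ be a medium in a bounded open set $G$. Let $z\in C^1([t_0,\infty);H^1(G))$ satisfy, for all $t\ge t_0$,*
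$$\int_G\big(\rho z_t\varphi+A\nabla z\cdot\nabla\varphi\big)=0\qquad\text{for all }\varphi\in H_0^1(G).$$
*Suppose that $z\le0$ on $\partial G$, in the sense that $z(t)^+\in H^1_0(G)$ for all $t\ge t_0$. Then $\int_G\rho\,(z^+)^2$ is nonincreasing in $t$. In particular, $z(t_0)\le0$ implies $z\le0$.*

*Proof.* Taking $\varphi=z(t)^+$ gives
$$\frac12\frac d{dt}\int_G\rho\,(z^+)^2=-\int_GA\nabla z^+\cdot\nabla z^+\le0.\qquad∎$$

## 3. Proof of the theorem

Put $N=\|u_0\|_{L^2(\Omega)}+\|f\|_{L^1((0,\infty);L^2(\Omega))}$.

### Step 0. Change variables and smooth in time

We have $(A_c,\rho_c)=(F_*A,F_*\rho)$, where
$$
(A,\rho)=\begin{cases}
\big(\varepsilon^{2-d}a_O(x/\varepsilon),\ \varepsilon^{-d}\rho_O(x/\varepsilon)\big)&\text{in }B_\varepsilon,\\
(I,1)&\text{in }\Omega\setminus B_\varepsilon.
\end{cases}
$$
The substitution $y=F(x)$ in (1) shows that $U(t,x)=u_c(t,F(x))$ is the temperature in the medium $(A,\rho)$. The data are unchanged, because they vanish in $B_2=F(B_2)$ and $F$ is the identity elsewhere. Also $U=u_c$ outside $B_2$, so our task is to estimate $U-u$.

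Extend $U$, $u$ and $f$ by zero to $t<0$. Both equations then hold on $\mathbb R$, with an additional Dirac source at $t=0$ of strength $\rho u_0=u_0$. Convolve in time with a function $\theta\in C_c^\infty(0,\delta)$ such that $\theta\ge0$ and $\int\theta=1$. The functions $\theta*U$ and $\theta*u$ solve their respective equations with the common source
$$g(t)=(\theta*f)(t)+\theta(t)u_0 .$$
This source vanishes in $B_2$ and satisfies $\int_{\mathbb R}\|g(t)\|_{L^2}\,dt\le N$.

As $\delta\to0$, the smoothed temperatures converge to the original ones in $L^2(\Omega)$ at every $t>0$. Bounds in $H^1$ and in $L^\infty$ pass to $L^2$ limits. It therefore suffices to estimate the smoothed temperatures, which we again call $U$ and $u$.

Thus $U,u\in C^\infty(\mathbb R;H^1_0(\Omega))$ vanish for $t\le0$, and
$$
\int_\Omega\big(\rho U_t\varphi+A\nabla U\cdot\nabla\varphi\big)
=\int_\Omega g\varphi
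=\int_\Omega\big(u_t\varphi+\nabla u\cdot\nabla\varphi\big)\tag{2}
$$
for all $t\in\mathbb R$ and $\varphi\in H^1_0(\Omega)$. These identities may be differentiated in $t$.

### Step 1. Both temperatures are bounded in $B_1$

Let $E(t)=\big(\int_\Omega\rho\,U(t)^2\big)^{1/2}$. Take $\varphi=U(t)$ in (2). Since $\rho=1$ wherever $g\ne0$, we get $(E^2)'\le2\|g\|_{L^2}E$. Hence $\max_{[0,T]}E^2\le2N\max_{[0,T]}E$ for every $T$, and so $E\le2N$.

In the annulus $S$ we have $(A,\rho)=(I,1)$ and $g=0$. So $U$ solves the ordinary heat equation in $\mathbb R\times S$, with $\|U(t)\|_{L^2(S)}\le2N$. By Lemma 1,
$$|U|,\ |U_t|\le M:=2c_dN\qquad\text{on }\mathbb R\times\partial B_1 .$$

There is no source in $B_1$, and $U=U_t=0$ at $t=0$. Lemma 2, applied in $G=B_1$ to $\pm U-M$ and to $\pm U_t-M$, extends these bounds to all of $B_1$. The same argument applies to $u$. Therefore $w=U-u$ satisfies
$$
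|w|,\ |w_t|\le2M\qquad\text{in }B_1,\text{ for all }t.\tag{3}
$$

### Step 2. Their difference is small outside $B_1$

Let $G=\Omega\setminus\overline{B_\varepsilon}$. The two media agree in $G$, so (2) gives
$$
\int_G\big(w_t\varphi+\nabla w\cdot\nabla\varphi\big)=0\qquad\text{for all }\varphi\in H^1_0(G).\tag{4}
$$
The function $w_t$ satisfies the same equation. Set $h=1$ in $B_\varepsilon$ and, for $\varepsilon\le|x|\le R$,
$$
h(x)=\Big(\frac{\varepsilon}{|x|}\Big)^{d-2}\quad(d\ge3),\qquad\quad
h(x)=\frac{\ln(R/|x|)}{\ln(R/\varepsilon)}\quad(d=2).
$$
This function is Lipschitz and nonnegative in $\Omega$, and harmonic in $G$.

Let $z$ be any of the four functions $\pm w-2Mh$ and $\pm w_t-2Mh$. It solves the heat equation in $G$, and $z(0)\le0$. Since $w(t),w_t(t)\in H^1_0(\Omega)$ and $h\ge0$, we have $z(t)^+\in H^1_0(\Omega)$. By (3), $z(t)^+$ vanishes in $B_\varepsilon$, so it belongs to $H^1_0(G)$. Lemma 2 gives $z\le0$, that is,
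$$|w|,\ |w_t|\le2Mh\qquad\text{in }G.$$
For $|x|\ge1$ we have $h\le\max(1,\ln R)\,e(\varepsilon,d)$. Hence
$$
|w|,\ |w_t|\le K:=4c_d\max(1,\ln R)\,e(\varepsilon,d)\,N\qquad\text{in }\Omega\setminus B_1,\text{ for all }t.\tag{5}
$$
This proves the $L^\infty$ estimate.

### Step 3. The gradient

Let $\eta(x)=\min\{1,(|x|-1)^+\}$. Then $\eta=0$ in $B_1$, $\eta=1$ outside $B_2$, and $|\nabla\eta|\le1$. Take $\varphi=\eta^2w(t)$ in (4), and use the identity
$$|\nabla(\eta w)|^2=\nabla w\cdot\nabla(\eta^2w)+|\nabla\eta|^2w^2.$$
Together with (5), this gives
$$
\int_{\Omega\setminus B_2}|\nabla w|^2
\le\int_\Omega|\nabla(\eta w)|^2
=\int_{\Omega\setminus B_1}\big(|\nabla\eta|^2w^2-\eta^2ww_t\big)
\le2|B_R|K^2 .
$$
Thus $\|w(t)\|_{H^1(\Omega\setminus\overline{B_2})}\le\sqrt{3|B_R|}\,K$ for every $t$, and the theorem is proved. ∎

## 4. The condition on $u_0$ cannot be dropped

This section is not used in the proof of the theorem. It shows that heat placed initially in the object barely escapes the cloak, whereas in the homogeneous medium it spreads freely.

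**Proposition.** *Let $f=0$ and $u_0=\mathbf 1_{B_1}$. For every object and every $t>0$,*
$$\liminf_{\varepsilon\to0}\|u_c(t)-u(t)\|_{L^2(\Omega\setminus B_2)}>0 .$$

*Proof.* Now $U=u_c\circ F$ is the temperature in the medium $(A,\rho)$ with initial value $\mathbf 1_{B_\varepsilon}$. Let $U^\delta=\theta*U$, with $\theta$ as in Step 0. This function solves the source-free equation for $t\ge\delta$, and $U^\delta(\delta)\to\mathbf 1_{B_\varepsilon}$ in $L^2(\Omega)$ as $\delta\to0$.

Apply the monotonicity in Lemma 2 to $U^\delta-1$ in $\Omega$, with $t_0=\delta$, and let $\delta\to0$. This gives $U\le1$, and hence $U^\delta\le1$. We may therefore apply it in the same way to $U^\delta-h$ in $\Omega\setminus\overline{B_\varepsilon}$, which gives $U\le h$. Consequently
$$u_c(t)\le\max(1,\ln R)\,e(\varepsilon,d)\qquad\text{in }\Omega\setminus B_2,$$
and the right-hand side tends to $0$ with $\varepsilon$.

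On the other hand, $u$ does not depend on $\varepsilon$. By the strong maximum principle for the ordinary heat equation [2, §2.3.3], $u(t)>0$ throughout the component of $\Omega$ containing $\overline{B_2}$. This component meets $\Omega\setminus B_2$ in a set of positive measure, and the claim follows. ∎
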